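\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\PP}{\mathbb{P}}
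\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}

\title[Divisorial valuations and patching for wild groups]{Divisorial valuations and patching for wildly ramified constant groups over arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two kinds of local-global principles over the function field of a curve over a complete
non-archimedean field $K$: those with respect to patches and those with respect to divisorial valuations.
We show that they agree for torsors under every linear algebraic $K$-group, however wildly ramified,
when the curve has tame reduction. Apart from the closed points of the curve, one finite set of
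valuations suffices for all groups. The same holds for gerbes banded by $K$-groups of multiplicative type
and for the corresponding homogeneous spaces. For general $K$ the hypothesis on the curve cannot be dropped:
we construct a Brauer class that is non-zero at exactly one rank one valuation, and that valuation is not divisorial.
\end{abstract}

\maketitle

\section{Introduction}

Over a number field, a Hasse principle refers to the completions at all places. Over the function field $F$
of a curve $C$ over a complete discretely valued field $K$, there are two competing substitutes for these completions.
The patching method of Harbater, Hartmann and Krashen (\cite{HHK09}, \cite{HHK15}) uses fields attached to points
and open subsets of the closed fiber of a model. With respect to these fields, the obstruction to the local-global principle
is computed by a Mayer-Vietoris sequence, and Haase has developed the same picture for gerbes and homogeneous
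spaces in \cite{Haa}. The statements one wants in the end, such as the conjectures of \cite{CTPS},
refer instead to the completions of $F$ at discrete valuations.

Harbater, Hartmann, Karemaker and Pop showed in \cite{HHKP} that the patches of all models carry the same
information as all rank one valuations. They left open whether the discrete valuations suffice.
For torsors, this is known for groups with good reduction (\cite{CTPS}, \cite{HHK15}, \cite{CTHHKPS}) and, by work of
Gille and Parimala, for reductive groups under a tameness hypothesis on the residue characteristic
(\cite[Theorem 4.4]{GP}). Related comparisons for other varieties are in \cite{Meh22} and \cite{BGG}.

In this paper we treat all \emph{constant} groups, that is, all linear algebraic groups defined over $K$.
They need not be connected or reductive, they may have bad reduction and wild ramification, and the residue field is arbitrary.
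We put a condition on the curve instead.

\begin{thmx}[cf. Theorem \ref{semistable}]
Let $K$ be complete and discretely valued, let $\XX$ be a split semistable model of $C$, and let $G$ be any linear algebraic $K$-group.
A $G$-torsor over $F$ that is trivial over the completion at each codimension one point of $\XX$ is trivial over
the field $F_P$ for every point $P$ of the closed fiber.
\end{thmx}

Hence the obstruction with respect to discrete valuations is computed by patching on the one model $\XX$
(Corollary \ref{mayer}). The next result allows more curves and more ground fields. Tame reduction
(Definition \ref{tame}) is automatic when $K$ is discretely valued, $C$ has genus $g\geq 2$, and the residue characteristic is $0$ or
greater than $2g+1$.

\begin{thmx}[cf. Theorem \ref{main}]
Let $K$ be complete for a non-trivial non-archimedean absolute value and let $C$ have tame reduction.
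There is a finite set $\Sigma$ of divisorial valuations of $F$ with the following property.
For every linear algebraic $K$-group $G$, a $G$-torsor over $F$ that is trivial at the closed points of $C$ and at $\Sigma$
is trivial at every rank one valuation of $F$ that is non-negative on the valuation ring of $K$.
\end{thmx}

In particular, torsors under connected rational $K$-groups satisfy the local-global principle with respect to divisorial valuations
on such curves. Both theorems also hold for gerbes banded by a $K$-group of multiplicative type, and for homogeneous spaces
under special groups with such stabilizers (Theorem \ref{gerbes} and Corollary \ref{homspace}).

Wild ramification of the group is therefore harmless. Wild ramification of the curve is not.

\begin{thmx}[cf. Theorem \ref{counter}]
For every prime $p$ there are a complete, non-discretely valued field $K$ of characteristic $p$, a smooth projective $K$-curve
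with function field $F$, and a central simple $F$-algebra of degree $p$ that is split at all valuations as in Theorem B except one.
The exceptional valuation is not divisorial.
\end{thmx}

Thus Theorem B fails without tame reduction, already for $\PGL_p$. By Weil restriction, it also fails for non-constant groups
on the projective line. We do not settle the question of \cite{HHKP} in full. The field in Theorem C is not discretely valued,
and Theorems A and B say nothing about curves with wild reduction or about non-constant groups.

The proofs of Theorems A and B move a piece of the torsor to the projective line, where torsors are classified.
This strategy comes from work on the Grothendieck-Serre conjecture (\cite{CTO}, \cite{FP}).
The closest earlier result with wild constant coefficients that we know is Gabber's injectivity theorem for abelian torsion sheaves
on smooth schemes over a discrete valuation ring (\cite{Gab}, see \cite[Theorem 5.8]{LM}). Bouis and Kundu give an axiomatic
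version for smooth schemes over valuation rings in \cite[Section 3]{BK}.

The sections are arranged as follows. In the second section we fix notation and recall the results on patching that we use.
In the third section we prove Theorems A and B. In the fourth section we pass to gerbes.
In the fifth section we deduce local-global principles and construct the example of Theorem C.
The appendix contains a norm computation needed for that example.

\section{Patching and Local-Global Principle}

\subsection{Valuations}
Throughout, $K$ is a field that is complete for a non-trivial non-archimedean absolute value, with valuation ring $T$ and residue field $k$.
We let $C$ be a smooth, projective, geometrically connected $K$-curve with function field $F$. A \emph{linear algebraic group}
is a smooth affine group scheme of finite type over a field.

Let $\Omega$ be the set of rank one valuations of $F$, up to equivalence, whose valuation ring contains $T$.
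We write $F_v$ for the completion at $v$, and call an object \emph{trivial at $v$} if it is trivial over $F_v$.
The elements of $\Omega$ that are trivial on $K$ are the closed points of $C$. The others are the non-rigid points $x$ of the Berkovich
curve $C^{\an}$, and for these $F_x$ is the completed residue field $\calH(x)$.

\begin{defn}
An element of $\Omega$ is \emph{divisorial} if it is a closed point of $C$, or if it extends the valuation of $K$ and its residue field
is transcendental over $k$. For a linear algebraic $F$-group $G$, we let $\Sha_{\dv}(F,G)$ (resp. $\Sha_{\Omega}(F,G)$) be the set of classes in
$\HH^1(F,G)$ that are trivial at all divisorial $v$ (resp. at all $v\in\Omega$).
\end{defn}

We will use that a smooth variety over a rank one valued field has a point over the henselization as soon as it has a point over the completion
(\cite[Proposition 3.5.2]{GGMB}).

\subsection{Patching over arithmetic curves}\label{setup}
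In this subsection $K$ is discretely valued, with uniformizer $t$. Let $\XX$ be a normal projective model of $C$ over $T$ with closed fiber $X$.
For $P\in X$, let $\widehat R_P$ be the complete local ring of $\XX$ at $P$ and let $F_P$ be its fraction field.
A \emph{branch} at a closed point $P$ is a height one prime $b$ of $\widehat R_P$ containing $t$, and $F_b$ is the completion of $F_P$ at $b$.
It contains $F_\eta$, where $\eta$ is the generic point of the component of $X$ on which $b$ lies.

Let $\calP$ be a finite non-empty set of closed points of $X$ that includes all points with more than one branch. For a connected component $U$ of
$X\setminus\calP$, let $F_U$ be the fraction field of the $t$-adic completion of the ring of functions regular along $U$.
Then $F_U\subset F_P$ for $P\in U$. We let $\Sha_X(F,G)$ be the set of classes that are trivial over $F_P$ for all $P\in X$, and
$\Sha_{\calP}(F,G)$ the set of classes that are trivial over all $F_U$ and over $F_P$ for all $P\in\calP$.

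\begin{theorem}[\cite{HHK15}, \cite{HHKP}]\label{known}
Let $G$ be a linear algebraic $F$-group.
\begin{enumerate}
\item Given $G$-torsors over the fields $F_U$ and $F_P$ ($P\in\calP$), and isomorphisms between them over the fields $F_b$,
there is a $G$-torsor over $F$ that induces them.
\item Every $F_v$ with $v$ a closed point of $C$ contains $F_P$, where $P\in X$ is the specialization of $v$.
Moreover, $\Sha_X(F,G)\subset\Sha_\Omega(F,G)$.
\item The set $\Sha_X(F,G)$ is the union of the sets $\Sha_{\calP}(F,G)$, and
\[
\Sha_{\calP}(F,G)\simeq \prod_U G(F_U)\Big\backslash\prod_b G(F_b)\Big/\prod_{P\in\calP}G(F_P).
\]
\item The set $\Sha_\Omega(F,G)$ is the union of the sets $\Sha_X(F,G)$ over all regular models.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem 2.3 and Section 3]{HHK15}, and for (3) see \cite[Theorem 3.5 and Proposition 5.8]{HHK15}.
For (2) see \cite[Section 7]{HHK15} and \cite[Section 1]{HHKP}. Part (4) is the main theorem of \cite{HHKP}.

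\section{Torsors}

\subsection{Torsors on the projective line}

The following theorem goes back to Raghunathan and Ramanathan (\cite{RR}) and Gille (\cite{Gil}) for connected reductive groups.
See \cite[Section 4.2]{Wed} for groups with reductive identity component, which is all that is needed in characteristic zero.
The general case is due to Bouthier, \v{C}esnavi\v{c}ius and Scavia.

\begin{theorem}\label{line}
Let $G$ be a linear algebraic group over a field $E$ and let $\calZ$ be a $G$-torsor over $\PP^1_E$ whose fiber at one $E$-point is trivial.
Then the generic fiber of $\calZ$ is trivial, and so is its fiber at every $E$-point.
\end{theorem}
\begin{proof}
If the identity component of $G$ has no non-trivial split unipotent normal subgroup, then $\calZ$ is Zariski locally trivial by
\cite[Theorem 1.3.1]{BCS}. In general, apply this to $G/U$, where $U$ is the split unipotent radical of $G$,
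and use that $\HH^1(M,U)$ is trivial for every field $M\supset E$.
\end{proof}

\begin{lemma}\label{extend}
Let $Y$ be a smooth connected curve over a field $E$ and let $G$ be a linear algebraic $E$-group.
Let $Z$ be a $G$-torsor over $E(Y)$ that is trivial over the completion at every closed point of $Y$.
Then $Z$ extends to a $G$-torsor over $Y$. If $Y=\PP^1_E$, then $Z$ is trivial.
\end{lemma}
\begin{proof}
Spread $Z$ out over a dense open subset $Y^\circ$. At each of the finitely many remaining points, glue with the trivial torsor over the complete
local ring, using formal gluing of affine schemes. If $Y=\PP^1_E$, choose $Y^\circ$ so that it omits $\infty$.
The extension then has trivial fiber at $\infty$, and Theorem \ref{line} applies.
\end{proof}

\subsection{Semistable curves}

A model is \emph{semistable} if its geometric closed fiber is reduced and has only ordinary double points. The residue field $k(P)$ of a double point $P$
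is then separable over $k$. We call the model \emph{split} if both branches at each double point $P$ are defined over $k(P)$.

\begin{lemma}\label{localmodel}
Let $K$ be discretely valued and let $P$ be a closed point of a split semistable model $\XX$.
There are a finite unramified extension $K'/K$ with valuation ring $T'$, a semistable model $\YY$ of $\PP^1_{K'}$ over $T'$, and a closed point $Q$ of $\YY$
such that $\YY$ is smooth away from $Q$ and $\widehat R_P\simeq\widehat{\mathcal O}_{\YY,Q}$ as $T$-algebras.
\end{lemma}
\begin{proof}
Let $k'$ be the separable closure of $k$ in $k(P)$ and let $T'/T$ be unramified with residue field $k'$.
Then $P$ lifts to a point of $\XX_{T'}$ with the same complete local ring.

If $P$ is a smooth point, choose an \'etale map from a neighborhood of this lift to $\Aff^1_{T'}$, and let $Q$ be the image point.
The extension $k(P)/k(Q)$ is separable because the map is \'etale, and purely inseparable because $k'\subset k(Q)$.
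So it is trivial and the complete local rings agree. Take $\YY=\PP^1_{T'}$.

If $P$ is a double point, then $\widehat R_P\simeq T'[[u,v]]/(uv-c)$ for some $c\neq0$ in the maximal ideal of $T'$.
Take for $\YY$ the conic $uv=cz^2$ in $\PP^2_{T'}$ and for $Q$ the double point of its closed fiber.
\end{proof}

\begin{theorem}\label{semistable}
Let $K$ be discretely valued, let $\XX$ be a split semistable projective model of $C$, and let $G$ be a linear algebraic $K$-group.
Let $Z$ be a $G$-torsor over $F$ that is trivial at every codimension one point of $\XX$. Then $Z(F_P)\neq\emptyset$ for every $P\in X$.
In particular,
\[
\Sha_X(F,G)=\Sha_\Omega(F,G)=\Sha_{\dv}(F,G).
\]
\end{theorem}
\begin{proof}
For a generic point of $X$ there is nothing to prove. Let $P$ be closed and take $K',\YY,Q$ as in Lemma \ref{localmodel}.
Let $F'$ be the function field of $\YY$ and identify $F'_Q$ with $F_P$. Since $G$ is defined over $K$, we may regard $Z_{F_P}$
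as a $G$-torsor over $F'_Q$.

The branches at $Q$ are the branches at $P$. Each field $F_b$ contains some $F_\eta$, so $Z$ is trivial over $F_b$.
By Theorem \ref{known}(1), applied to $\YY$ and the set $\{Q\}$, there is a $G$-torsor $Z'$ over $F'$ that is trivial over each $F'_U$ and is isomorphic
to $Z_{F_P}$ over $F'_Q$.

We claim that $Z'$ is trivial at every closed point $v$ of $\PP^1_{K'}$. If $v$ specializes to a point of some $U$,
then $F'_U\subset F'_v$ and the claim is clear. If $v$ specializes to $Q$, then
\[
F\subset F_P=F'_Q\subset F'_v
\]
and $Z'$ is isomorphic to $Z$ over $F'_v$. The valuation of $F'_v$ is trivial on $K$. It is non-trivial on $F$, because its residue field is finite over $K$.
So $F'_v$ contains the completion of $F$ at a closed point of $C$, and $Z$ is trivial over that completion. This proves the claim.

By Lemma \ref{extend}, $Z'$ is trivial. Hence so is $Z_{F_P}$. The last assertion now follows from Theorem \ref{known}(2).
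\end{proof}

\subsection{Curves with tame reduction}

We no longer assume that $K$ is discretely valued.

\begin{defn}\label{tame}
The curve $C$ has \emph{tame reduction} if there are a finite tamely ramified Galois extension $K'/K$ and a semistable model $\XX'$ of $C_{K'}$
to which the action of $\Gal(K'/K)$ extends.
\end{defn}

In genus $g\geq2$ one can use the stable model, to which the action always extends. If moreover $K$ is discretely valued of residue characteristic
$0$ or $p>2g+1$, then the Jacobian becomes semistable over a tame extension. By \cite[Theorem 2.4]{DM69}, so does $C$.

Fix $K'$ and $\XX'$ as in the definition. After an unramified enlargement of $K'$, we may assume that all double points and their branches are rational.
The formal fiber at a rational smooth point is an open disc. The formal fiber at a double point is an open annulus $\{|c|<|u|<1\}$
(cf. \cite[Section 2]{BL}). Its \emph{midpoint} is the point of its skeleton with $|u|^2=|c|$.
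Each generic point of the closed fiber has a unique preimage in $C_{K'}^{\an}$, which we call a \emph{vertex}.
Let
\[
\Sigma\subset C^{\an}
\]
be the set of images of the vertices and the midpoints. This is a finite set of divisorial valuations.

For $x\in C^{\an}$ and $E=\calH(x)$, there is a tautological point $\tilde x\in C(E)$. It lies over $x$ under the projection
$\pi\colon C_E^{\an}\rightarrow C^{\an}$. The next lemma is an easy case of the triviality of tame forms of discs and annuli (compare Ducros \cite{Duc}).

\begin{lemma}\label{planar}
There is an open neighborhood $D$ of $\tilde x$ in $C_E^{\an}$ whose topological boundary is contained in $\pi^{-1}(\Sigma)$
and which is isomorphic to an open subspace of $\Aff^{1,\an}_E$.
\end{lemma}
\begin{proof}
Let $E'$ be a compositum of $E$ and $K'$. It is a finite tame Galois extension of $E$. Its group $\Delta$ acts on the base change of $\XX'$ to the
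valuation ring of $E'$ and fixes $\tilde x$. Let $D'\subset C_{E'}^{\an}$ be the formal fiber that contains $\tilde x$.
It is a $\Delta$-stable open disc or annulus, and its boundary lies over the vertices.

Suppose that $D'$ is an annulus and that some element of $\Delta$ exchanges its ends. This element reflects the skeleton and fixes $\tilde x$,
so $|u(\tilde x)|^2=|c|$. In this case we replace $D'$ by the connected component of $\tilde x$ in the complement of the skeleton.
This is a $\Delta$-stable open disc whose boundary is the midpoint. Thus we may assume that $D'$ is a disc, or an annulus whose ends
are preserved by $\Delta$, and that its boundary lies over $\Sigma$.

If $D'$ is a disc, choose a coordinate $w$ that vanishes at $\tilde x$, and scale it so that its differential at $\tilde x$ is defined over $E$.
If $D'$ is an annulus, put $w=u/u(\tilde x)$. Let $\sigma\in\Delta$. In both cases $\sigma(w)/w$ is an invertible function on $D'$ of constant absolute
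value, and its value at $\tilde x$ is $1$. Hence
\[
\sigma(w)=w(1+h_\sigma)\qquad\text{with } |h_\sigma|<1 \text{ at every point of } D'.
\]
Since $E'/E$ is tame, there is $\gamma\in E'$ with $|\gamma|\leq1$ and $\Tr_{E'/E}(\gamma)=1$. Put
\[
w_0=\sum_{\sigma\in\Delta}\sigma(\gamma w)=w\Big(1+\sum_{\sigma\in\Delta}\sigma(\gamma)h_\sigma\Big).
\]
The last sum has absolute value less than $1$ everywhere, so $w_0$ is again a coordinate on $D'$. It is $\Delta$-invariant,
so it descends to a function on the image $D$ of $D'$ in $C_E^{\an}$. The resulting map $D\rightarrow\Aff^{1,\an}_E$ is an open immersion, because it becomes one over $E'$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ have tame reduction and let $G$ be a linear algebraic $K$-group.
\begin{enumerate}
\item If a $G$-torsor $\calZ$ over $C$ is trivial over $\calH(y)$ for all $y\in\Sigma$, then it is trivial over $\calH(x)$ for all $x\in C^{\an}$.
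\item If a $G$-torsor over $F$ is trivial at the closed points of $C$ and at $\Sigma$, then it is trivial at every $v\in\Omega$.
In particular, $\Sha_{\dv}(F,G)=\Sha_\Omega(F,G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{extend}, it is enough to prove (1).

For $y\in\Sigma$, the local ring of $C^{\an}$ at $y$ is a henselian valued field with completion $\calH(y)$ (\cite[Theorem 2.3.3]{Ber93}).
Since $\calZ$ is smooth, it has a point over this field, that is, a section near $y$. Choosing these neighborhoods to be disjoint,
we obtain a section of $\calZ$ over an open set $W\supset\Sigma$.

Let $x\in C^{\an}$ and take $E$, $\tilde x$ and $D\subset\Aff^{1,\an}_E$ as in Lemma \ref{planar}. Put
\[
B=D\setminus\pi^{-1}(W).
\]
The boundary of $D$ in $C_E^{\an}$ lies in $\pi^{-1}(W)$. Hence $B$ is closed in $C_E^{\an}$, and therefore compact.
It follows that $\PP^{1,\an}_E$ is covered by the two open sets $D$ and $\PP^{1,\an}_E\setminus B$. Their intersection is mapped into $W$ by $\pi$.

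We glue $\pi^*\calZ$ on the first set to the trivial torsor on the second, by means of the section over $W$.
To be precise, $\calZ$ defines an exact tensor functor from the representations of $G$ to the vector bundles on $C$.
The section identifies this functor with the trivial one over $W$. Gluing gives an exact tensor functor with values in the vector bundles on $\PP^{1,\an}_E$.
By GAGA (\cite[Proposition 3.4.11]{Ber90}), we may view it as taking values in the vector bundles on $\PP^1_E$.
By \cite[Theorem 3.2]{DM82}, it then comes from a $G$-torsor $\calZ'$ over $\PP^1_E$.

The fiber of $\calZ'$ at $\infty$ is trivial, as $\infty\notin B$. Its fiber at the $E$-point $\tilde x\in D$ is the pullback of $\calZ$ to $\calH(x)$.
This fiber is trivial by Theorem \ref{line}.
\end{proof}

\section{Gerbes}

In this section, gerbes and cohomology are taken in the fppf topology, so that bands such as $\mu_p$ in characteristic $p$ are allowed.
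Groups of multiplicative type are of finite type. We reduce from gerbes to torsors without leaving the class of constant groups.

\begin{proposition}\label{reduction}
Let $S$ be a $K$-group of multiplicative type and let $\alpha\in\HH^2(F,S)$. There are a linear algebraic $K$-group $Q$ and a $Q$-torsor $Z$ over $F$
such that, for every field $M\supset F$, we have $\alpha_M=0$ if and only if $Z(M)\neq\emptyset$.
\end{proposition}
\begin{proof}
Embed $S$ in a quasi-trivial torus $R_{A/K}\mathbb G_m$, where $A$ is an \'etale $K$-algebra.
By Tsen's theorem, the image of $\alpha$ in $\Br(F\otimes_KA)$ vanishes after a finite extension $K_1/K$, which may be inseparable.
Put $A_1=A\otimes_KK_1$ and $R=R_{A_1/K}\mathbb G_m$. Then $R$ is a linear algebraic group that contains $S$, and $Q=R/S$ is linear algebraic as well.

We have $\HH^i(M,R)=\HH^i(M\otimes_KA_1,\mathbb G_m)$. For $i=1$ this is the Picard group of an Artinian ring, so it vanishes.
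Hence the connecting map $\HH^1(M,Q)\rightarrow\HH^2(M,S)$ is injective for every $M$. Since $\alpha$ maps to zero in $\HH^2(F,R)$, it is the image of
the class of a $Q$-torsor $Z$ over $F$. This torsor has the required property.
\end{proof}

Let $G$ be a $K$-group that is of multiplicative type or connected reductive, and let $L$ be its band.
We call an $L$-banded gerbe \emph{trivial} if it is equivalent to $BG$ as an $L$-banded gerbe. For $G$ of multiplicative type this means that it is neutral.

\begin{theorem}\label{gerbes}
Let $\calG$ be an $L$-banded gerbe over $F$.
\begin{enumerate}
\item Let $K$ and $\XX$ be as in Theorem \ref{semistable}. If $\calG$ is trivial at all codimension one points of $\XX$, then it is trivial over every $F_P$.
For a suitable set $\calP$, it is also trivial over every $F_U$.
\item Let $C$ have tame reduction. If $\calG$ is trivial at the closed points of $C$ and at $\Sigma$, then it is trivial at every $v\in\Omega$.
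\end{enumerate}
\end{theorem}
\begin{proof}
The center $S$ of $G$ is of multiplicative type. For every field $M\supset F$, the group $\HH^2(M,S)$ acts simply transitively on $\HH^2(M,L)$
(\cite[IV, Theorem 3.3.3]{Gir}). Write the class of $\calG$ as $\alpha\cdot[BG]$. Then $\calG_M$ is trivial if and only if $\alpha_M=0$.
Now apply Theorems \ref{semistable}, \ref{known}(3) and \ref{main} to the torsor of Proposition \ref{reduction}.
\end{proof}

\section{Local-global principles over arithmetic curves}

\subsection{A Mayer-Vietoris description and a local-global principle for torsors}

\begin{corollary}\label{mayer}
Let $K$, $\XX$ and $G$ be as in Theorem \ref{semistable}. Then $\Sha_{\dv}(F,G)$ is the union, over the sets $\calP\subset X$, of the double coset spaces
\[
\prod_U G(F_U)\Big\backslash\prod_b G(F_b)\Big/\prod_{P\in\calP}G(F_P).
\]
In particular, $G$-torsors satisfy the local-global principle for divisorial valuations if and only if each of these spaces is a point.
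If $K$ is discretely valued and $C$ only has tame reduction, the same holds when $\XX$ is allowed to run over all regular models.
\end{corollary}
\begin{proof}
Combine Theorems \ref{semistable} and \ref{main} with parts (3) and (4) of Theorem \ref{known}.
\end{proof}

\begin{corollary}\label{rational}
Let $C$ have tame reduction and let $G$ be a connected linear algebraic $K$-group that is rational over $F$.
A $G$-torsor over $F$ is trivial if and only if it is trivial at the closed points of $C$ and at $\Sigma$.
\end{corollary}
\begin{proof}
For connected rational groups, $\Sha_\Omega(F,G)$ is trivial by \cite[Corollary 3.18]{Meh19}; for discretely valued $K$ see also \cite{HHK09} and \cite{HHKP}.
Now use Theorem \ref{main}.
\end{proof}

\subsection{Homogeneous spaces}

Let $H$ be a special linear algebraic $F$-group, such as $\mathrm{SL}_n$ or $\mathrm{Sp}_{2n}$, and let $Y$ be a homogeneous space under $H$.
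If the geometric stabilizers are commutative, they descend to an $F$-group, namely the band of the gerbe $[Y/H]$.

\begin{corollary}\label{homspace}
Assume that the band of $[Y/H]$ comes from a $K$-group of multiplicative type, and that $Y(F_v)\neq\emptyset$ for all divisorial $v$.
If $C$ has tame reduction, then $Y(F_v)\neq\emptyset$ for all $v\in\Omega$. If $K$ and $\XX$ are as in Theorem \ref{semistable},
then $Y$ has points over all the fields $F_P$ and $F_U$ for a suitable set $\calP$.
\end{corollary}
\begin{proof}
Every $H$-torsor over a field $M\supset F$ is trivial. Hence $Y(M)\neq\emptyset$ if and only if $[Y/H]$ is neutral over $M$
(cf. \cite[Section 5.5]{Haa}). Apply Theorem \ref{gerbes}.
\end{proof}

So for these spaces, a local-global principle with respect to all systems of patches, of the kind studied in \cite{Haa},
implies one with respect to divisorial valuations.

\subsection{A curve with wild reduction}

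For elements $\beta$ and $a\neq0$ of a field $M$ of characteristic $p$, let $[\beta,a)$ be the class of the cyclic algebra attached to $a$ and the
equation $\eta^p-\eta=\beta$. It vanishes if and only if $a$ is a norm from $M[\eta]$, and it depends only on the differential form $\beta\,da/a$
(\cite[Section 9.2]{GS}). In particular,
\begin{equation}\label{symbol}
[\beta,1+z)=\Big[\frac{\beta z}{1+z},z\Big).
\end{equation}

Let $x_1,\dots,x_m$ generate a valued field over $\FF_p$. We call them \emph{monomial coordinates} if the absolute value of every polynomial in them over $\FF_p$
is the largest absolute value of its monomials. Equivalently, their initial forms are algebraically independent in the graded ring of the valuation.

\begin{theorem}\label{counter}
For every prime $p$ there are a complete non-archimedean field $K$ of characteristic $p$, a smooth projective geometrically connected $K$-curve with function field $F$,
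a non-divisorial valuation $\xi\in\Omega$, and a class $\alpha\in\Br(F)$ of index $p$, such that $\alpha$ is non-zero over $F_\xi$ and zero over $F_v$ for all
$v\in\Omega\setminus\{\xi\}$.
\end{theorem}
\begin{proof}
\emph{The ground field.} Fix a real number $r$ with $1<r<2$ and $r\notin2^{\QQ}$. Put
\[
\delta_1=r^{-(p+1)/p},\qquad \delta_2=r^{(p-1)/p}.
\]
For $i=1,2$, choose a sequence $2>\delta_{i,0}>\delta_{i,1}>\cdots$ in $2^{\QQ}$ with limit $\delta_i$.
Let $K_n$ be the rational function field over $\FF_p$ with monomial coordinates $\lambda$, $c_{i,j}$ and $b_{i,n}$, where $i=1,2$ and $0\leq j<n$, and where
\[
|\lambda|=16,\qquad |c_{i,j}|=\delta_{i,j},\qquad |b_{i,n}|=\delta_{i,n}^p.
\]
Embed $K_n$ in $K_{n+1}$ by setting $b_{i,n}=c_{i,n}^p+b_{i,n+1}$. This is isometric, since the initial form of the right side is that of $c_{i,n}^p$.
Let $K$ be the completion of $\bigcup_nK_n$. Its value group lies in $2^{\QQ}$.

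\emph{The curve and the class.} In $K(w)$, put
\[
g_1=\lambda w,\quad g_2=\lambda/w,\quad e_1=w^{p+1},\quad e_2=w^{-p-1},\quad z=w/\lambda^p.
\]
With $s_{i,n}=\sum_{j<n}c_{i,j}$, define
\[
\beta_{i,n}=b_{i,n}g_i^p+\rho_{i,n},\qquad \rho_{i,n}=s_{i,n}g_i+e_i.
\]
Since $b_{i,0}=s_{i,n}^p+b_{i,n}$, we have $\beta_{i,0}-\beta_{i,n}=(s_{i,n}g_i)^p-s_{i,n}g_i$. Let
\[
F=K(w,y),\qquad y^p-y=\beta_{1,0}-\beta_{2,0}.
\]
This cover of the $w$-line is \'etale away from $0$ and $\infty$. At these two points the right side has a pole of order $p+1$,
so there is a single point above each, and it is $K$-rational. Hence the regular projective curve with function field $F$ is smooth and geometrically connected.
The class
\[
\alpha=[\beta_{i,n},1+z)\in\Br(F)
\]
does not depend on $i$ or $n$.

At any point of the analytic $w$-line other than $0$ and $\infty$ we have
\begin{equation}\label{leading}
|z\,b_{1,n}g_1^p|=\Big(\frac{\delta_{1,n}}{\delta_1}\Big)^p\Big(\frac{|w|}{r}\Big)^{p+1},\qquad
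|z\,b_{2,n}g_2^p|=\Big(\frac{\delta_{2,n}}{\delta_2}\Big)^p\Big(\frac{r}{|w|}\Big)^{p-1}.
\end{equation}
From $|s_{i,n}|<2$, $|\lambda|=16$ and $1<r<2$ we also get
\begin{equation}\label{rest}
|z\rho_{1,n}|<1\ \text{ if } |w|\leq r,\qquad |z\rho_{2,n}|<1\ \text{ if } |w|\geq r.
\end{equation}

\emph{Vanishing where $|w|\neq r$.} Let $v$ be a non-rigid point with $|w|\neq r$. Take $i=1$ if $|w|<r$ and $i=2$ if $|w|>r$.
By (\ref{leading}) and (\ref{rest}), we have $|z\beta_{i,n}|<1$ for large $n$.
If $|z|\geq1$, then $|\beta_{i,n}|<1$. If $|z|<1$, then $|\beta_{i,n}z/(1+z)|<1$.
An element of $F_v$ of absolute value less than $1$ has the form $\eta^p-\eta$. So in both cases $\alpha$ vanishes over $F_v$, using (\ref{symbol}) in the second case.

Now let $v$ be a closed point. If $w(v)\neq0,\infty$, then $|w(v)|\in2^{\QQ}$, so $|w(v)|\neq r$.
The same argument shows that the value at $v$ of $\beta_{i,n}$ or of $\beta_{i,n}z/(1+z)$ has the form $\eta^p-\eta$ in the residue field.
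By Hensel's lemma, $\alpha$ vanishes over $F_v$. If $w(v)=0$ or $w(v)=\infty$, then $\beta_{1,0}$ or $\beta_{2,0}$ vanishes at $v$, with the same conclusion.

\emph{Non-vanishing where $|w|=r$.} As $r\notin2^{\QQ}$, there is exactly one extension of the absolute value of $K$ to $K(w)$ with $|w|=r$.
Its residue field is $k$, so no extension of it to $F$ is divisorial. Let $\xi$ be such an extension. By (\ref{leading}) and (\ref{rest}), the initial form of
$\beta_{i,n}$ at $\xi$ is that of $b_{i,n}g_i^p$, and
\[
|z|<1<|z\beta_{i,n}|\qquad(i=1,2).
\]
Moreover $|\beta_{1,n}|/|\beta_{2,n}|=(\delta_{1,n}/\delta_{2,n})^pr^{2p}\neq1$. Let $\beta$ be the smaller of $\beta_{1,n}$ and $\beta_{2,n}$, and let $\beta'$ be the larger.
The element $y_n=y-s_{1,n}g_1+s_{2,n}g_2$ satisfies $y_n^p-y_n=\pm(\beta'-\beta)$, so its initial form is a $p$-th root of that of $\pm\beta'$.
It follows that
\[
\lambda,\quad c_{i,j}\ (j<n),\quad w,\quad y_n,\quad \beta
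\]
are monomial coordinates of the field $F_n=K_n(w,y)$. This determines $\xi$ on every $F_n$. Since $\bigcup_nK_n$ is dense in $K$,
the extension $\xi$ is unique and $\bigcup_nF_n$ is dense in $F_\xi$.

Suppose that $\alpha$ vanishes over $F_\xi$. Then its Severi-Brauer variety, which is defined over $F_0$, has a point over the henselization of $\bigcup_nF_n$.
It therefore has a point over the completion $M$ of some $F_n$. So $[\beta,1+z)=0$ over $M$, which contradicts Lemma \ref{norm}.
\end{proof}

\begin{remark}
The algebra defines a $\PGL_p$-torsor and a $\mu_p$-gerbe. So Theorem \ref{main}, Theorem \ref{gerbes}(2) and Corollary \ref{rational}
all fail for this curve, even if $\Sigma$ is replaced by the set of all divisorial valuations.
Its Weil restriction is a torsor under the non-constant semisimple group $R_{F/K(w)}\PGL_p$ over $K(w)$ that is non-trivial at exactly one valuation,
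and this valuation is not divisorial.
\end{remark}

\appendix
\section{A norm computation}

\begin{lemma}\label{norm}
Let $M$ be the completion of a field with monomial coordinates over $\FF_p$, three of which are $\lambda$, $w$ and $\beta$.
Put $z=w/\lambda^p$ and assume $|z|<1<|z\beta|$. Then $1+z$ is not a norm from $L=M(\eta)$, where $\eta^p-\eta=\beta$.
\end{lemma}
\begin{proof}
We have $|\eta|^p=|\beta|>1$, and the initial form of $\beta$ is not a $p$-th power. Hence $L/M$ has degree $p$, and
$|\sum_{j<p}u_j\eta^j|=\max_j|u_j\eta^j|$ for $u_j\in M$. The trace of $\eta^j$ is $0$ for $0\leq j<p-1$ and $-1$ for $j=p-1$. Thus
\begin{equation}\label{trace}
|\Tr(u)|\leq|u|\,|\eta|^{1-p}\qquad(u\in L).
\end{equation}
The conjugates of $\eta$ are the elements $\eta+m$ with $m\in\FF_p$. So all conjugates of a non-zero element $u=\sum_ju_j\eta^j$ have the same initial form, and
\begin{equation}\label{normlead}
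\Big|N(u)-\sum_ju_j^p\beta^j\Big|<|u|^p.
\end{equation}

The derivations $\partial=w\,\partial/\partial w$ and $\partial'=\beta\,\partial/\partial\beta$ do not increase absolute values, so they extend to $M$.
The extension of $\partial$ to $L$ kills $\eta$, and it does not increase absolute values either. We also have
\begin{equation}\label{derivative}
\Big|\partial'\sum_ju_j^p\beta^j\Big|=\Big|\sum_j j\,u_j^p\beta^j\Big|=\max_{j\geq1}|u_j\eta^j|^p.
\end{equation}

Suppose that $1+z=N(u)$, and put $s=|u-u_0|/|u|\leq1$. If $s<1$, write $u=u_0(1+v)$, so that $|v|=s$ and $v$ has no constant term.
Since the trace vanishes on $M$, we then have $\Tr(\partial u/u)=\Tr(\partial v/(1+v))$. Therefore, whether or not $s<1$, (\ref{trace}) gives
\[
|z|=\Big|\frac{\partial(1+z)}{1+z}\Big|=\Big|\Tr\Big(\frac{\partial u}{u}\Big)\Big|\leq s|\eta|^{1-p}.
\]
Hence $s|\eta|\geq|z\beta|>1$, which means that $s|\eta|^{1-p}<s^p$.

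We now show that $\partial'N(u)\neq0$. This is a contradiction, because $\partial'(1+z)=0$.
If $s=1$, it follows directly from (\ref{normlead}) and (\ref{derivative}).
If $s<1$, expand the product of the conjugates of $1+v$ and group the terms into Galois orbits. This gives
\[
N(1+v)=1+\Tr(e)+N(v)\qquad\text{with } |e|\leq s.
\]
By (\ref{trace}), $|\partial'\Tr(e)|<s^p$. By (\ref{normlead}) and (\ref{derivative}) applied to $v$, we have $|\partial'N(v)|=s^p$.
So $\partial'N(u)=u_0^p\,\partial'N(1+v)\neq0$.
\end{proof}

\end{document}
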